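# Linear perimeter growth for a simply connected vortex patch, from Kelvin's circulation formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Brownfield's theorem that a smooth, simply connected vortex patch in the plane can have perimeter growing at least linearly for all large times. We measure the twisting of the boundary by the circulation along boundary arcs. This circulation is bounded by the length of the arc, its rate of change depends only on the endpoints, and around any Jordan curve it is at most the area of the patch.

## 1. Introduction

A vortex patch is a solution $\omega=\mathbf 1_{\Omega_t}$ of the Euler equation $\partial_t\omega+u\cdot\nabla\omega=0$ in $\mathbb R^2$, where

$$
u(x,t)=\int_{\Omega_t}K(x-y)\,dy,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad x^\perp=(-x_2,x_1).
$$

**Theorem.** *There is a bounded, simply connected open set $\Omega_0\subset\mathbb R^2$ with smooth boundary such that*

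$$
\operatorname{Per}(\Omega_t)\ \ge\ \frac{t}{10}-\operatorname{Per}(\Omega_0)\qquad\text{for all }t\ge 200. \tag{1}
$$

*In particular, $\operatorname{Per}(\Omega_t)\gtrsim t$ for all large $t$.*

### Previous results

Elgindi and Jeong [8] obtained infinite spiraling for a patch whose boundary is singular at the origin. Choi and Jeong [5] obtained linear perimeter growth for smooth patches on long finite time intervals. Choi, Jeong and Lim [6] obtained it for all time on a half cylinder. Drivas, Elgindi and Jeong [7] treated the plane, with a smooth patch that is not simply connected.

The theorem above, without explicit constants, is the main result of Brownfield [3]. His is the only earlier proof I know of. It has three main ingredients:

1. Energy stability of the disc, deduced from a quantitative Riesz rearrangement inequality of Frank and Lieb.
2. The $L^2$ twisting estimate of [7], applied through weighted velocity bounds near the origin and at infinity. It produces particles outside the patch that wind at different rates.
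3. A decomposition of the universal cover of the exterior into moving "buckets". This transfers the winding to the boundary, and a geometric lemma of [7] then converts winding into length.

### What is new

The proof below uses none of these ingredients.

Items 2 and 3 are replaced by one application of Kelvin's formula and one Jordan curve (Lemma 2). Using circulation in place of winding about the origin makes this possible. Winding close to the origin costs almost no length, whereas circulation bounds length from below everywhere. We can therefore work directly with the innermost and outermost points of the boundary, and treat both in the same way.

Item 1 is replaced by a direct calculation (Lemma 4), which suffices because we give the patch many arms instead of three.

Beyond calculus and elementary plane topology, we quote only the classical global well-posedness of smooth patches.

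### Borrowed ideas

Two ideas come from [3]. One is to use energy to keep the patch near a disc, while angular momentum keeps part of it far away. The other is to transport a ray from an outermost point over time steps of fixed length.

Energy stability of the disc goes back to Wan and Pulvirenti [13] and Tang [11]. Lemma 1 is Kelvin's formula for open arcs [12]. We prove it by averaging winding numbers, as in the interpretation of the Calabi invariant by Fathi and by Gambaudo and Ghys [9]. Comparing points that are radially accessible from inside and from outside recalls Birkhoff's two rotation numbers [2].

## 2. Standard facts

Write $B_r$ for the open disc of radius $r$ about the origin, $B=B_1$, and $\Gamma_t=\partial\Omega_t$. We make the following assumption throughout.

> $\Omega_0$ is the interior of a smooth Jordan curve, has area $\pi$, contains the origin, and is invariant under rotation by $2\pi/m$ for some $m\ge2$.

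The patch solution exists globally and is unique, and $\Gamma_t$ stays smooth. The velocity is continuous, and it is Lipschitz in $x$ uniformly on bounded time intervals. See [1], [4] and [10, Chapter 8].

Thus the flow maps $\Phi_t$ are area-preserving bi-Lipschitz homeomorphisms of the plane, with $\Omega_t=\Phi_t(\Omega_0)$. A *particle* is a trajectory $x(t)=\Phi_t(x(0))$. Uniqueness preserves the rotational symmetry. Hence $u(0,t)=0$, and the origin is a fixed particle in $\Omega_t$.

The quantities

$$
I(\Omega)=\int_\Omega|x|^2\,dx,\qquad H(\Omega)=\int_\Omega\int_\Omega\log|x-y|\,dx\,dy
$$

are conserved. Indeed, exchanging $x$ and $y$ gives $\dot I=\iint (x-y)\cdot K(x-y)=0$ and $\dot H=-4\pi\int_{\Omega_t}u\cdot u^\perp=0$.

For every measurable set $E$ and every $x$,

$$
\int_E|K(x-y)|\,dy\le\sqrt{|E|/\pi}, \tag{2}
$$

because for a given area the integral is largest on a disc centred at $x$. In particular, $|u|\le1$.

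## 3. Circulation along arcs

For a Lipschitz path $\gamma$ and a point $y\notin\gamma$, put $w(\gamma,y)=\int_\gamma K(x-y)\cdot dx$. This is the change of $\arg(x-y)$ along $\gamma$, divided by $2\pi$. The path has zero area, so (2) and Fubini's theorem express its circulation as

$$
C_t(\gamma):=\int_\gamma u(x,t)\cdot dx=\int_{\Omega_t}w(\gamma,y)\,dy .
$$

We have

$$
|C_t(\gamma)|\le\pi\quad\text{if $\gamma$ is a segment, an arc of a circle, or a Jordan curve.} \tag{3}
$$

Indeed, $|w|\le1$ almost everywhere in each case. A Jordan curve has winding number $0$ or $\pm1$. A segment, or a circle seen from outside, subtends an angle of at most $\pi$. Along a circle seen from inside, the argument is monotone and its total change is $2\pi$.

Define

$$
\ell(x,t)=\int_{\Omega_t}K(x-y)\cdot\big(u(x,t)-u(y,t)\big)\,dy,
$$

and define the *action* of a particle $x$ between times $s$ and $t$ by

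$$
A_{s,t}(x)=\int_s^t\ell(x(\tau),\tau)\,d\tau .
$$

**Lemma 1 (Kelvin's formula).** *Let $\gamma_\tau=\Phi_\tau\circ\gamma_0$ be a Lipschitz path from the particle $a(\tau)$ to the particle $b(\tau)$. Then*

$$
C_t(\gamma_t)-C_s(\gamma_s)=A_{s,t}(b)-A_{s,t}(a).
$$

*Proof.* Let $y$ be a particle not on the path. The function $(\xi,\tau)\mapsto\gamma_\tau(\xi)-y(\tau)$ is continuous and nonzero on a rectangle, so it has a continuous argument. Differentiating this argument in time at the two ends of the path gives

$$
\frac{d}{d\tau}\,w(\gamma_\tau,y(\tau))=K(b-y)\cdot\big(u(b)-u(y)\big)-K(a-y)\cdot\big(u(a)-u(y)\big).
$$

The right side is bounded because $u$ is Lipschitz. Integrate over $\tau\in[s,t]$ and $y(0)\in\Omega_0$, and use that the flow preserves area. ∎

Now choose a smooth parametrization $g:[0,1)\to\Gamma_0$ going once around the curve. Let $o$ be the particle starting at $g(0)$. Define a function $S_t$ on $\Gamma_t$ by

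$$
S_t\big(\Phi_t(g(\xi))\big)=C_t\big(\Phi_t\circ g|_{[0,\xi]}\big)+A_{0,t}(o),\qquad 0\le\xi<1 .
$$

It has two properties, the first by Lemma 1 and the second by definition.

* **(S1)** For every boundary particle $b$, we have $S_t(b(t))-S_s(b(s))=A_{s,t}(b)$.
* **(S2)** For distinct $p,q\in\Gamma_t$, we have $S_t(p)-S_t(q)=C_t(\beta)$, where $\beta$ is one of the two arcs of $\Gamma_t$ from $q$ to $p$.

Since $|u|\le1$, (S2) implies

$$
|S_t(p)-S_t(q)|\le\operatorname{Per}(\Omega_t)\qquad\text{for all }p,q\in\Gamma_t. \tag{4}
$$

Call a point of $\Gamma_t$ *innermost* if it minimizes $|x|$ on $\Gamma_t$, and *outermost* if it maximizes $|x|$. Such points need not move with the fluid. The key lemma says that, up to a bounded error, the value of $S$ at these points still changes by the action of a single particle. The brackets give the second of its two versions.

**Lemma 2.** *Let $0\le s<t$, and let $p$ be an innermost [outermost] point of $\Gamma_s$. Then there are an innermost [outermost] point $p'$ of $\Gamma_t$ and a particle $x$ with $|x(s)|\le|p|$ [with $|x(s)|\ge|p|$] such that*

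$$
\big|S_t(p')-S_s(p)-A_{s,t}(x)\big|\le3\pi .
$$

*Proof.* Put $\Psi=\Phi_t\circ\Phi_s^{-1}$. Let $L$ be the radial segment from $p$ to the origin [the radial ray from $p$ to infinity]. It meets $\Gamma_s$ only at $p$. Hence the simple path $\Psi(L)$ meets $\Gamma_t$ only at its initial point $\Psi(p)$.

Let $Z$ be the circle about the origin through the innermost [outermost] points of $\Gamma_t$. The path $\Psi(L)$ starts on $\Gamma_t$ and ends at the origin [is unbounded], so it meets $Z$. Let $z$ be the first point of $L$ with $\Psi(z)\in Z$, and let $x$ be the particle with $x(s)=z$. If $z=p$, take $p'=\Psi(p)$ and apply (S1).

Otherwise $\Psi(z)\notin\Gamma_t$. Define three paths:

* $\sigma$ is the segment from $p$ to $z$.
* $\alpha$ follows $Z$ counterclockwise from $\Psi(z)$ until it first meets $\Gamma_t$. Its endpoint $p'$ is innermost [outermost]. It differs from $\Psi(p)$, since $\Psi(p)\notin Z$.
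* $\beta$ is the arc of $\Gamma_t$ from $\Psi(p)$ to $p'$ given by (S2).

The path $\Psi(\sigma)$ meets $\Gamma_t$ only at its start and meets $Z$ only at its end. The arc $\alpha$ meets $\Gamma_t$ only at its end. Therefore $\Psi(\sigma)$, followed by $\alpha$ and then by $\beta$ reversed, is a Jordan curve $\lambda$.

Let $b$ be the particle with $b(s)=p$. By (S2), (S1) and Lemma 1 respectively,

$$
\begin{aligned}
S_t(p')-S_t(\Psi(p))&=C_t(\Psi(\sigma))+C_t(\alpha)-C_t(\lambda),\\
S_t(\Psi(p))-S_s(p)&=A_{s,t}(b),\\
C_t(\Psi(\sigma))&=C_s(\sigma)+A_{s,t}(x)-A_{s,t}(b).
\end{aligned}
$$

Adding these identities gives

$$
S_t(p')-S_s(p)-A_{s,t}(x)=C_s(\sigma)+C_t(\alpha)-C_t(\lambda).
$$

By (3), each term on the right has absolute value at most $\pi$. ∎

## 4. A criterion for linear growth

**Proposition 3.** *Suppose that $|\Omega_t\triangle B|\le10^{-8}$ and $\Omega_t\not\subset B_3$ for all $t\ge0$. Then (1) holds.*

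*Proof.* Let $u_*$ and $\ell_*$ be the functions $u$ and $\ell$ of the patch $B$. Then

$$
u_*(x)=\frac{x^\perp}{2\max(1,|x|^2)},\qquad
\ell_*(x)=|u_*(x)|^2+\int_0^1\frac r2\,w(\partial B_r,x)\,dr=\frac1{4\max(1,|x|^2)} .
$$

The first formula is the familiar Rankine velocity. For the second, write $\int_BK(y-x)\cdot\frac12y^\perp\,dy$ in polar coordinates. The winding number $w(\partial B_r,x)$ is $1$ for $r>|x|$ and $0$ for $r<|x|$.

Put $\varepsilon=10^{-4}$. By (2), $|u-u_*|\le\varepsilon$. Since $|u_*|\le\frac12$, it follows that

$$
|\ell(x,t)-\ell_*(x)|\le2\varepsilon\int_{\Omega_t}|K(x-y)|\,dy+\int_{\Omega_t\triangle B}|K(x-y)|\,dy\le3\varepsilon .
$$

The field $u_*$ has no radial component. So during a time $T\le400$, the distance of any particle from the origin changes by at most $400\varepsilon=0.04$. Hence

$$
\begin{aligned}
|x(s)|\le1&\ \Longrightarrow\ A_{s,s+T}(x)\ge\Big(\frac1{4(1.04)^2}-3\varepsilon\Big)T\ge0.23\,T,\\
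|x(s)|\ge3&\ \Longrightarrow\ A_{s,s+T}(x)\le\Big(\frac1{4(2.96)^2}+3\varepsilon\Big)T\le0.03\,T.
\end{aligned} \tag{5}
$$

An innermost point $p$ of $\Gamma_s$ has $|p|\le1$, because $B_{|p|}\subset\Omega_s$ and $|\Omega_s|=\pi$. An outermost point $q$ has $|q|\ge3$ by hypothesis.

Given $t\ge200$, write $t=kT$ with $k$ a positive integer and $200\le T\le400$. Choose an innermost point $p_0$ and an outermost point $q_0$ of $\Gamma_0$. Apply Lemma 2 on the successive intervals of length $T$ to obtain innermost points $p_j$ and outermost points $q_j$ of $\Gamma_{jT}$. By (5), the numbers $D_j=S_{jT}(p_j)-S_{jT}(q_j)$ satisfy

$$
D_{j+1}-D_j\ge(0.23\,T-3\pi)-(0.03\,T+3\pi)=\frac T5-6\pi\ge\frac T{10}.
$$

Summing over $j$ and using (4) at times $t$ and $0$, we get

$$
\operatorname{Per}(\Omega_t)\ge D_k\ge\frac t{10}+D_0\ge\frac t{10}-\operatorname{Per}(\Omega_0).\qquad∎
$$

## 5. A patch satisfying the criterion

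We identify $\mathbb R^2$ with $\mathbb C$.

**Lemma 4.** *Let $\Omega$ be a bounded measurable set of area $\pi$, invariant under rotation by $2\pi/m$ with $m\ge2$. Then*

$$
\frac1{64}\,|\Omega\triangle B|^2\le H(\Omega)-H(B)+\frac{2\pi}m\,I(\Omega).
$$

*Proof.* Put $J(\Omega)=\int_\Omega\int_\Omega\log\max(|x|,|y|)\,dx\,dy$. The mean of $\log|x-y|$ over the circle $|y|=r$ is $\log\max(|x|,r)$, so $J(B)=H(B)$.

Averaging over the $m$ rotations of $y$ gives $H(\Omega)=\frac1m\int_\Omega\int_\Omega\log|x^m-y^m|\,dx\,dy$. For $|y|<|x|$ we have $|x^m-y^m|\ge|x|^m(1-|y|^2/|x|^2)$. Therefore

$$
H(\Omega)\ge J(\Omega)+\frac2m\int_\Omega\int_{B_{|x|}}\log\Big(1-\frac{|y|^2}{|x|^2}\Big)\,dy\,dx=J(\Omega)-\frac{2\pi}m\,I(\Omega). \tag{6}
$$

Here we enlarged the domain of a negative integrand and used $\int_0^1\log(1-s)\,ds=-1$.

Next, the identity $\log a=\int_0^\infty(\mathbf 1_{r>1}-\mathbf 1_{r>a})\,\frac{dr}r$ gives

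$$
J(\Omega)-J(B)=\int_0^\infty\big(|B\cap B_r|^2-|\Omega\cap B_r|^2\big)\,\frac{dr}r .
$$

The integrand is nonnegative, since $|\Omega\cap B_r|\le\pi\min(1,r^2)=|B\cap B_r|$.

Let $d=|B\setminus\Omega|=\frac12|\Omega\triangle B|$, so that $d\le\pi$. For $1\le r^2\le1+\frac d{2\pi}$ we have $|\Omega\cap B_r|\le\pi-d+\pi(r^2-1)\le\pi-\frac d2$. On this range the difference of squares is at least $\pi d/2$. Using $\log(1+s)\ge s/2$ on $[0,1]$, we get

$$
J(\Omega)-J(B)\ge\frac{\pi d}4\log\Big(1+\frac d{2\pi}\Big)\ge\frac{d^2}{16}.
$$

Together with (6), this proves the lemma. ∎

**Proof of the Theorem.** Write $\langle\cdot\rangle$ for the mean over a period. The Fejér kernel

$$
F_N(\theta)=\frac1N\Big|\sum_{j=0}^{N-1}e^{ij\theta}\Big|^2=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e^{ij\theta}
$$

satisfies $0\le F_N\le N$ and $\langle F_N\rangle=1$. By Parseval's identity, $\langle F_N^2\rangle=\frac{2N^2+1}{3N}$, which lies between $2N/3$ and $N$. For an integer $n>27$, define

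$$
f=1+\frac{F_{n^3}-1}{n},\qquad \Omega_0=\big\{re^{i\theta}:\ r\ge0,\ r^2<f(n^2\theta)\big\}.
$$

This is nearly a disc, with $n^2$ thin arms of length about $n$. Since $f$ is a positive trigonometric polynomial, $\Omega_0$ is star-shaped about the origin and has real-analytic boundary. It has area $\pi\langle f\rangle=\pi$, has symmetry of order $m=n^2$, and lies in $B_{2n}$. Polar coordinates give

$$
|\Omega_0\triangle B|=\pi\langle|f-1|\rangle\le\frac{2\pi}n,\qquad
I(\Omega_0)=\frac\pi2\langle f^2\rangle=\frac\pi2\Big(1+\frac{\langle F_{n^3}^2\rangle-1}{n^2}\Big)\in\Big[\frac{\pi n}3,\ \pi n\Big].
$$

Thus $I(\Omega_t)=I(\Omega_0)>9\pi$. As $|\Omega_t|=\pi$, this forces $\Omega_t\not\subset B_3$ for all $t$.

If $x\in B_{2n}$ and $E\subset B_{2n}$ has area $\pi$, then splitting at $|x-y|=1$ gives $\int_E\big|\log|x-y|\big|\,dy\le\frac\pi2+\pi\log(4n)$. Hence

$$
H(\Omega_0)-H(B)=\iint\log|x-y|\,(\mathbf 1_{\Omega_0}-\mathbf 1_B)(x)\,(\mathbf 1_{\Omega_0}+\mathbf 1_B)(y)\,dx\,dy\le\frac{2\pi}n\big(\pi+2\pi\log(4n)\big).
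$$

Apply Lemma 4 to $\Omega_t$. Since $H$ and $I$ are conserved,

$$
|\Omega_t\triangle B|^2\le256\pi^2\,\frac{1+\log(4n)}n\qquad\text{for all }t\ge0 .
$$

For large $n$ the right side is at most $10^{-16}$. Proposition 3 then gives (1). ∎

## 6. Remarks

Neither remark is used in the proof.

**1.** Proposition 3 holds for every $m\ge2$. Brownfield's stability theorem verifies its hypotheses for his three-armed patches, so our argument also gives (1) for those examples.

**2.** Avoiding the twisting estimate is useful beyond brevity, because its general form needs care. For flows near the shear $(x_2,0)$ in a periodic channel, the theorem "Global Stability of Twisting" in the arXiv version of [7] asserts that the lifted flow satisfies $\|\widetilde\Phi_1-x_1-t\widetilde\Phi_2\|_{L^2}\le C\sqrt\varepsilon\,t$. There $\varepsilon$ bounds the time averages of the perturbation.

Let the flow equal the shear except during $[T,T+1]$, when it performs a fixed smooth stirring that changes heights. Then $\varepsilon=O(1/T)$. At $t=T+1$ the left side is of order $T$ and the right side is $O(\sqrt T)$, so the estimate cannot hold in that generality. This example is not an Euler flow and does not by itself refute the special case used in [3]. By Remark 1, Brownfield's conclusion holds either way.
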